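\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\e{\varepsilon}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\La{\Lambda}
\def\om{\omega}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The phase diagram of a one dimensional spin orbit coupled condensate: uniqueness of stripes and phase coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aftalion and Rodiac proved that a segregated spin orbit coupled condensate on an interval passes from a single component to periodic stripes as the coupling increases, provided that the segregation parameter $\delta$ is much smaller than the healing length $\e$. They left open the case of fixed $\delta$. We solve this case for every $\delta>0$. The stripe profile is always unique, and there are two thresholds, between which a pure region and a striped region coexist. The thresholds coincide if and only if $\delta\le\delta_*$ or $\delta=10$, where $\delta_*\in(0.74,0.87)$ is characterized by a scalar equation. We also extend the asymptotics of Aftalion and Rodiac to the whole range $\e^2\ll\delta\ll1$.
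\end{abstract}

\section{Introduction}
This paper is concerned with the minimizers, for small $\e$, of
\begin{equation}
G_{\e,\delta,\kappa}=\int_0^1\frac{v'^2}2+\frac{(1-v^2)^2}{4\e^2}+\frac{v^2\varphi'^2}8+\frac{\delta}{8\e^2}v^4\sin^2\varphi-\frac\kappa2v^2\varphi'
\end{equation}
under the conditions $\int_0^1v^2=1$ and $\varphi(0)=0$. Here $v^2$ is the total density of a two component condensate, $\delta>0$ measures the segregation of the components and $\kappa>0$ is the spin orbit coupling. We work with the wave functions $u=u_1+iu_2=ve^{i\varphi/2}$ and write $u\wedge u'=u_1u_2'-u_2u_1'$, so that
\[
G_{\e,\delta,\kappa}(u)=\int_0^1\frac{|u'|^2}2-\kappa\,u\wedge u'+\frac{(1-|u|^2)^2}{4\e^2}+\frac{\delta}{2\e^2}u_1^2u_2^2 .
\]
The direct method gives a minimizer among the $u\in H^1((0,1);\mathbb C)$ with $\int_0^1|u|^2=1$ and $u(0)\in[0,\infty)$. We denote by $u_\e$ any such minimizer.

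\subsection{Physical and mathematical background}
The functional was introduced by Aftalion and Rodiac \cite{AR}. Let $\beta=\e/\sqrt\delta\to0$ and let $\tilde\kappa=\kappa\beta$ be fixed. Their Theorem 1.3 gives one component with a boundary layer if $\tilde\kappa<1/\pi$, and stripes if $\tilde\kappa>1/\pi$. It assumes $\delta=o(\e)$, and $\delta=O(\e^{3/2})$ for the convergence to a periodic profile. In that regime $v\to1$ and $\varphi$ solves a pendulum equation in the limit. For fixed $\delta$ they treat bounded $\kappa$, for which there are no stripes, and leave larger $\kappa$ as an open question. The relevant scale is then $\kappa\sim1/\e$, where $v$ and $\varphi$ remain coupled.

The same energy density occurs in the Landau theory of incommensurate phases with a Lifshitz invariant. The idea that amplitude variations give walls oscillating tails, and so make the transition discontinuous, comes from that literature; see Jacobs and Walker \cite{JW}. Golovko \cite{Go} found exact solutions in that theory for special parameters, and explicit straight walls are known for related cubic systems \cite{Mal}. We claim no priority for the straight wall used below or for formal predictions of the order of the transition. Our concern is global minimality and uniqueness. For Raman coupled condensates, equilibrium between stripes and a uniform phase of different density is discussed in \cite{MS}.

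\subsection{Main results}
We begin with an auxiliary problem on the line. For $\nu\ge0$ and $k>0$ let
\[
W_\nu(u)=\frac14(|u|^2-1)^2+\frac\nu2|u|^2+\frac\delta2u_1^2u_2^2,\qquad w_\nu=\sqrt{2W_\nu},
\]
\[
\A(u)=\int\frac12|u'|^2-k\,u\wedge u'+W_\nu(u),\qquad
k_\nu=k_\nu(\delta)=\inf\frac{\int w_\nu(u)|u'|}{\int u\wedge u'} .
\]
The infimum is over closed curves with positive denominator. By reparametrization, $\A\ge0$ on all closed curves if and only if $k\le k_\nu$. In that case we call \emph{ground state} a periodic map whose action $\A$ over a period is zero. Constant ground states exist only for $\nu=0$. They are the pure states $\mathcal P=\{\pm1,\pm i\}$.

\begin{theorem}\label{T1}
Let $\delta>0$ and $k=k_\nu$.
\begin{itemize}
\item[i)] For every $\nu\ge0$ there is, up to translation, at most one nonconstant ground state $U_\nu$. It does not vanish and its argument is strictly increasing. Normalized by $U_\nu(0)>0$, it satisfies $U_\nu(-t)=\overline{U_\nu(t)}$ and $U_\nu(t+2T_\nu)=iU_\nu(t)$ for some $T_\nu>0$. If $\nu>0$, it exists.
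\item[ii)] The equation $2k_0(\delta)+\sqrt\delta=\sqrt2$ has a unique root $\delta_*$, and $0.74<\delta_*<0.87$. The state $U_0$ exists if and only if $\delta>\delta_*$ and $\delta\ne10$. Moreover $k_0(10)=\sqrt{2/3}$.
\end{itemize}
\end{theorem}

Let $\Gamma_\nu$ be the orbit of $(U_\nu,U_\nu')$ and $m_\nu$ the mean of $|U_\nu|^2$. We will see that $m_\nu<1$. If $U_0$ does not exist we set $m_0=1$. The two thresholds are
\[
\gamma_-=k_0,\qquad\gamma_+=k_0/\sqrt{m_0}.
\]
Given $\gamma>0$, we define
\[
(\nu,m)=\begin{cases}(0,1)&\text{if }\gamma<\gamma_-,\\
(0,\gamma_-^2/\gamma^2)&\text{if }\gamma_-\le\gamma\le\gamma_+,\\
(\nu,m_\nu)\text{ with }k_\nu/\sqrt{m_\nu}=\gamma&\text{if }\gamma>\gamma_+.\end{cases}
\]
We will prove that the last equation has exactly one solution $\nu>0$.

\begin{theorem}\label{T2}
Fix $\delta,\gamma>0$ and let $\kappa=\gamma/\e$. Set $L=1/(\e\sqrt m)$ and $z_\e(t)=\sqrt m\,u_\e(t/L)$ on $[0,L]$. Let $t_\e\in[0,L]$ satisfy $L-t_\e\to\infty$. The following holds as $\e\to0$.
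\begin{itemize}
\item[a)] If $\gamma<\gamma_-$, then $z_\e\to1$ uniformly on $[0,t_\e]$.
\item[b)] If $\gamma_-\le\gamma\le\gamma_+$, let
\[
\vartheta=\frac{\gamma_-^{-2}-\gamma^{-2}}{\gamma_-^{-2}-\gamma_+^{-2}}\qquad(\vartheta=0\text{ if }\gamma=\gamma_-).
\]
There is an interval $I_\e$, equal to $[0,\vartheta L]$ or to $[(1-\vartheta)L,L]$, such that
\[
\int_{I_\e}\dist\big((z_\e,z_\e'),\Gamma_0\big)+\int_{[0,L]\setminus I_\e}\dist(z_\e,\mathcal P)=o(L).
\]
The first term is absent if $\vartheta=0$.
\item[c)] If $\gamma>\gamma_+$, then $\dist((z_\e,z_\e'),\Gamma_\nu)\to0$ uniformly on $[0,t_\e]$, and $z_\e\to U_\nu$ in $C^\infty_{\rm loc}([0,\infty))$.
\end{itemize}
In all cases, with the constant $\mathcal B$ defined in Section \ref{first},
\begin{equation}\label{expansion}
G_{\e,\delta,\kappa}(u_\e)=-\frac{(1-m)^2+2\nu m}{4m^2\e^2}+\frac{\mathcal B+o(1)}{m^{3/2}\e}.
\end{equation}
Finally, $\gamma_-=\gamma_+$ if and only if $\delta\le\delta_*$ or $\delta=10$.
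\end{theorem}

Thus the alternative found in \cite{AR}, one component or stripes throughout, persists exactly for $\delta\in(0,\delta_*]\cup\{10\}$. We do not determine which end carries the stripes in b), nor whether the boundary layer at $x=1$ is unique. Our last result removes the hypotheses $\delta=o(\e)$ and $\delta=O(\e^{3/2})$ from \cite{AR}.

\begin{theorem}\label{T3}
Let $\delta\to0$, $\beta=\e/\sqrt\delta\to0$ and $\kappa=\tilde\kappa/\beta$ with $\tilde\kappa>0$ fixed. Then $\|v_\e-1\|_\infty=O(\delta)$.
\begin{itemize}
\item[i)] If $\tilde\kappa<1/\pi$, let $a=\arcsin(2\tilde\kappa)$. Then $\beta G_{\e,\delta,\kappa}(u_\e)\to\frac14(1-\cos a)-\frac12\tilde\kappa a$ and $\varphi_\e(1-\beta y)\to2\arctan(e^{-y}\tan\frac a2)$ in $C^1_{\rm loc}([0,\infty))$.
\item[ii)] If $\tilde\kappa>1/\pi$, define $\alpha_0>0$ by $\int_0^{\pi/2}(\alpha_0^2+\sin^2s)^{1/2}ds=\pi\tilde\kappa$. Then $\beta^2G_{\e,\delta,\kappa}(u_\e)\to-\alpha_0^2/8$, and $\varphi_\e(\beta y)$ converges in $C^1_{\rm loc}([0,\infty))$ to the solution of $\psi'=(\alpha_0^2+\sin^2\psi)^{1/2}$, $\psi(0)=0$.
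\end{itemize}
\end{theorem}

\subsection{Ideas of the proofs}
The action $\A$ is that of a charged particle in the plane. Minimizing measures, and the fact that minimizing orbits cannot cross, are classical tools in this setting \cite{Mat,CMP}. Together with reflections they produce periodic ground states.

The main difficulty is uniqueness. We use the inverse amplitude $R=1/|u|$, whose equation contains neither $\delta$ nor the angle. Calibrations in the spirit of Modica and Mortola \cite{Mo} bound $\delta$ in terms of $k_\nu$. A maximum principle then bounds the angular velocity from below, and in the resulting region the equation for $R$ obeys a comparison principle.

As $\nu\to0$, the stripes either stay periodic or separate into isolated walls. We exclude the walls by their oscillating tails, or by comparison with the square with vertices $\mathcal P$. This square is optimal at $\delta=10$. Section 2 contains this analysis, and Section 3 returns to the constrained problem.

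\section{An auxiliary problem: ground states of $\A$}
We write $W=W_\nu$, $w=w_\nu$, $u=re^{i\theta}$, and
\begin{gather*}
\mu=1-\nu,\quad \ell=k^2-\nu,\quad\La=\mu+k^2=1+\ell,\quad \rho=r^2,\quad R=1/r,\quad n=R^2,\\
\sigma=r'/r,\quad\om=\theta',\quad J=u\wedge u'-k\rho,\quad h=u_1u_2,\quad p=u_1+u_2,\quad Q=\rho^2+2\delta h^2,\\
g(\theta)=\tfrac{\sqrt\delta}2\sin2\theta,\qquad V=w^2/\rho=\tfrac12(n+\rho)-\mu+\rho g^2 .
\end{gather*}
Mean values are denoted by $\langle\cdot\rangle$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
u''=2kiu'+\nabla W(u),
\end{equation}
that is,
\begin{equation}\label{polar}
J'=\rho^2gg_\theta,\qquad r''/r=(\om-k)^2+(1+2g^2)\rho-\La .
\end{equation}
In particular $\rho\le\La$ at a positive local maximum of $\rho$. Ground states solve \eqref{EL}, and dilation of time shows that their first integral $|u'|^2-w^2$ vanishes. Hence they satisfy
\begin{equation}\label{Req}
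\sigma^2+\om^2=V,\qquad R''/R=n-\mu+2k\om-3\om^2 .
\end{equation}
We will use the bounds
\begin{equation}\label{kb}
\sqrt\nu\le k_\nu\le\sqrt\nu+\frac{\sqrt\delta}\pi,\qquad \mu+k_\nu^2\le\sqrt{1+\delta/4},\qquad k_0^2\le\frac{2+\delta}{18}.
\end{equation}
The lower bound follows from $w\ge\sqrt\nu\,r$. The upper bounds come from testing, in this order, the unit circle, the map $(1+\delta/4)^{-1/4}e^{ikt}$, and the square with vertices $\mathcal P$.

\subsection{Existence and shape of ground states}
Let $\M$ be the union of the two axes and the two diagonals, and let $\Sigma=\{0<\theta<\pi/4\}$. Reflection in a line of $\M$, combined with time reversal, preserves $\A$.

\begin{lemma}\label{mirror}
Let $k\le k_\nu$. A path with both ends on $\M$ has $\A\ge0$, with equality only if it is part of a ground state. If the ends lie in a fixed ball and within distance $\eta$ of $\M$, then $\A\ge-C\eta$. Every path has $\A\ge-C$.
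\end{lemma}
\begin{proof}
Eight successively reflected copies of a path with ends on $\M$ form a closed curve. For the second claim, join the ends to $\M$ at unit speed. For the third, note that the integrand is positive when $u$ is outside a large ball. Discard the parts of the path before its first and after its last visit to that ball.
\end{proof}

\begin{lemma}\label{most}
Let $k\le k_\nu$. Let $u^j$ solve \eqref{EL} on $[0,L_j]$ with parameters $k^j\to k$ and bounded $\nu^j\in\mathbb R$. Suppose that $L_j\to\infty$, that $u^j$ is bounded in $C^1$, and that $\A(u^j)\le o(L_j)$ for the parameters $(k,\nu)$. Then $\nu^j\to\nu$. Moreover, every weak limit of the normalized occupation measures of $(u^j,(u^j)')$ is invariant and is carried by orbits of ground states.
\end{lemma}
\begin{proof}
Along a subsequence $\nu^j\to\bar\nu$. The limit measure is invariant for the flow with parameters $(k,\bar\nu)$ and has nonpositive mean action. By Lemma \ref{mirror} and the ergodic theorem, almost every orbit $U$ has zero mean action and returns with positive frequency to every neighbourhood of each of its points.

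Such an orbit meets $\M$ at two times $s<t$, since otherwise $J$ would be strictly monotone on a half line. Suppose that its action on $[s,t]$ is $c>0$. For any $\eta>0$, recurrence gives a positive density of disjoint intervals with action at least $c/2$ and with ends within $\eta$ of $\M$. Each gap has action at least $-C\eta$. For small $\eta$ the mean action is then positive, a contradiction. So $U$ is a ground state on $[s,t]$. It is not zero and it solves both equations there. Thus $\bar\nu=\nu$, and $U$ is a ground state for all times.
\end{proof}

If $\nu>0$ and $k=k_\nu$, a nonconstant ground state exists. Indeed, for $k^j\downarrow k_\nu$ some closed curve has negative action with parameter $k^j$. Minimize this action among curves with the same period. The minimizers are bounded in $C^1$ by \eqref{polar} and \eqref{EL}, and Lemma \ref{most} applies to many periods of them.

In the rest of Section 2 we take $k=k_\nu$, and $U=u_1+iu_2$ is a nonconstant ground state.

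\begin{proposition}\label{shape}
The curve $U$ is simple and avoids the origin. After a translation, $U(0)>0$, $U((0,T))\subset\Sigma$ and $\theta(T)=\pi/4$. This arc meets $\partial\Sigma$ orthogonally and generates $U$ by reflections. Ground states which are not translates of each other are disjoint. Moreover, with $\Omega=\int_0^T\rho\om>0$,
\begin{equation}\label{virial}
\rho\le\La,\qquad\langle Q\rangle=1,\qquad\frac1\La\le\langle\rho\rangle<1,\qquad\int_0^Tw_0(U)|U'|\le\sqrt\ell\,\Omega .
\end{equation}
\end{proposition}
\begin{proof}
If two ground states meet, their concatenation is a ground state, hence is smooth. So they have the same velocity there and coincide. It follows that $U$ is simple. It also coincides with its reflection in any line of $\M$ that it meets, so it crosses that line orthogonally and avoids $0$.

Since $J$ is strictly monotone in each open sector, $U$ meets $\M$. By symmetry, consider an arc $U((0,T))\subset\Sigma$ with ends on $\partial\Sigma$. It has zero action by Lemma \ref{mirror}, so $k\Omega=\int w|U'|$. Minkowski's inequality gives $k^2\Omega^2\ge\nu\Omega^2+(\int w_0|U'|)^2$, which is the last inequality in \eqref{virial}.

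If both ends were on the diagonal, the action would be
\[
\int r'^2+J\om=\int r'^2+(\pi/4-\theta)J'>0 .
\]
Suppose that both ends are on the axis, and put $x=2\sin^22\theta$ and $y=1-e^{-2\theta}$. We have $y<\sin2\theta$ on $(0,\pi/8]$ by Taylor's formula, and $y<\frac45\sin2\theta$ on $[\pi/8,\pi/4]$ by concavity of the difference. Since $\delta/4\ge2\ell+\ell^2$ by \eqref{kb},
\[
w_0^2/\rho\ge\sqrt{1+x\delta/4}-1\ge\ell\min(x,\sqrt x)>2\ell y^2 .
\]
Integrating $(\rho y)'$ gives $\Omega=\int\rho y(\om-\sigma)\le\int\sqrt2\,yr|U'|$. This contradicts the last inequality in \eqref{virial}. An arc from the diagonal to the axis would generate a clockwise simple curve, contrary to $\Omega>0$. This proves the description of $U$.

Finally, $\A(sU)$ and its derivative vanish at $s=1$, which gives $\langle Q\rangle=1$ and so $\langle\rho\rangle<1$. The integrand of $\A$ is at least $\frac14(Q+1)-\frac12\La\rho$, which gives $\langle\rho\rangle\ge1/\La$.
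\end{proof}

\begin{proposition}\label{star}
We have $\om>0$.
\end{proposition}
\begin{proof}
Write $U'=we^{i\alpha}$ with $\alpha(0)=\pi/2$. Then $\alpha'=2k+\nabla w\cdot ie^{i\alpha}$, and $\alpha(T)=3\pi/4$ by the theorem of turning tangents. At a zero of $\om$ with $\sigma>0$ we have $\om'=\rho gg_\theta+2k\sigma>0$. Therefore $\om>0$ as long as $u_2'>0$. Suppose that $u_2'$ has a first zero $t_1\in(0,T)$. Then $\alpha(t_1)=\pi$ and $\sigma=-\sqrt V\cos\theta$ at $t_1$.

\emph{Step 1: $\mu\rho(t_1)\le1$.} Otherwise $n<\mu$ and $V\ge\nu+g^2$ on the maximal interval ending at $t_1$ on which $\sigma<0$. There, \eqref{Req} and \eqref{kb} give
\[
-\frac{d\sigma}{d\theta}<2k-2\om-\frac V\om\le2k-2\sqrt{2V}\le\frac{2\sqrt\delta}\pi-2g .
\]
Since $2\theta/\pi\ge\sin^2\theta$ on $[0,\pi/4]$, integration yields at $t_1$
\[
|\sigma|<\sqrt\delta\,(2\theta/\pi-\sin^2\theta)\le\sqrt\delta\sin\theta\,(1-\sin\theta)\le g\cos\theta\le\sqrt V\cos\theta,
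\]
a contradiction.

\emph{Step 2: $\alpha<3\pi/2$ on $[0,T]$.} In view of $\alpha(T)$, it suffices to show that $\alpha'>0$ whenever $\alpha=3\pi/2$. This means
\[
-\partial_1w=u_1(\mu-\rho-\delta u_2^2)/w<2k .
\]
We may assume $\rho<\mu$. Then $-\partial_1w<\sqrt{2\mu}$, which settles the case $\mu\le2k^2$. If $\mu>2k^2$, then $J(0)\ge-k/\mu$. This is clear if $n(0)\ge\mu$, and otherwise follows from $\om(0)\ge(\mu-n(0))/\sqrt{2\mu}$. Since $J$ increases, $-\om\le k(n-\mu)/\mu$ on $[0,T]$. When $\alpha=3\pi/2$ we have $u_1/w=-\om/V$, and therefore
\[
-\partial_1w\le\frac{k(n-\mu)(\mu-\rho)}{\mu V}\le\frac{k(n+\rho-2\mu)}V<2k .
\]

\emph{Step 3: at points of $\Sigma$ where $\mu\rho\le1$ and $\partial_2w=2k$, we have $\partial_{12}w>0$ and $\partial_{22}w\ge0$.} First,
\[
w^3\partial_{12}w=h\big[\delta(1-\mu\rho)+1-\mu^2+\delta(2+\delta)h^2\big].
\]
This is positive if $|\mu|\le1$. Put $x=\rho-1$ and $y=x+\nu+\delta u_1^2$. Then $u_2y=2kw\ge2\nu r$, so $y\ge2\sqrt2\,\nu$. Since $\rho\le\La\le1+\delta/8$, we have $x\le\delta\rho/8$, and hence $\delta\rho\ge\nu$. This gives positivity for $\mu<-1$ as well. Next,
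\[
w^3\partial_{22}w\ge2u_2^4y+(\tfrac12x^2-xu_2^2)(y+2u_2^2).
\]
This is nonnegative if $x\le0$. If $x>0$, it increases with $y\ge x$ and equals $x^3/2$ at $y=x$.

We now conclude. At $t_1$ we have $\alpha'=2k-\partial_2w\ge0$. Equality would give $\alpha''>0$ by Step 3, which is impossible since $\alpha<\pi$ before $t_1$. So $\partial_2w<2k$ at $t_1$. Let $t_2$ be the next time at which $\alpha=\pi$. On $[t_1,t_2]$ we have $u_1'<0$ and $u_2'\le0$ by Step 2. By Step 3, $\partial_2w$ cannot reach $2k$ on this interval. Hence $\alpha'(t_2)>0$, a contradiction.
\end{proof}

\subsection{A priori estimates}
\begin{lemma}\label{cal}
We have $\delta+5\le\frac{23}4\La^2$. If $\ell\le1$, then
\begin{equation}\label{small}
\delta\le13\ell+\frac{4\ell^2}{2-\ell},\quad\text{and hence}\quad\delta+5\le\tfrac{11}2\La^2,\quad\delta+4\le4\La^2+5\ell .
\end{equation}
\end{lemma}
\begin{proof}
For $\tau\ge1$ consider the vector field
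\begin{equation}\label{X}
X=\sqrt\ell\,\big(iu+\tau\nabla[u_1u_2(u_2-u_1)]\big).
\end{equation}
The cubic vanishes on $\partial\Sigma$, so $\int_0^TX\cdot U'=\sqrt\ell\,\Omega$. By \eqref{virial}, we cannot have $|X|<w_0$ along the whole open arc. With $s=h/\rho$, $P=\sqrt{1+2s}\in[1,\sqrt2]$ and $\zeta=R-\tau P$, we compute
\[
|X|^2/\rho^2=\ell(\zeta^2+6\tau Ps\zeta+18\tau^2s^2),\qquad w_0^2/\rho^2=\tfrac12(R^2-1)^2+\delta s^2 .
\]

If $\ell\le1$, take $\tau=1$. For $R\ge1$, the number $y=(R^2-P^2)/2$ satisfies $|\zeta|\le|y|$ and $P\zeta\le y$. Therefore
\[
(w_0^2-|X|^2)/\rho^2\ge(2-\ell)y^2+(4-6\ell)sy+(2+\delta-18\ell)s^2 .
\]
This form is positive definite if the first inequality in \eqref{small} fails. For $\La^{-1/2}\le R<1$, the quantity $|X|^2/\rho^2$ exceeds its value at $R=1$ by at most $\ell(1-R)^2\le\frac12(1-R^2)^2$. So $|X|<w_0$ there too, and the first inequality is proved. The second follows from $(1-\ell)(2-7\ell+11\ell^2)\ge0$, and the third is immediate.

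If $\ell>1$, suppose that $\delta+5>\frac{23}4\La^2$ and take $\tau=\La/(2\sqrt\ell)$. Where $\zeta<0$, that is where $\tau p>1$, replace $X$ by $\frac32\La h\,(-1,1)$. The new field is continuous, is normal to $\partial\Sigma$, and has curl at least $2\sqrt\ell$. Stokes' formula gives $\int X\cdot U'\ge\sqrt\ell\,\Omega$. Where $\zeta<0$ we have $|X|^2=\frac92\La^2h^2<\delta h^2\le w_0^2$.

Where $\zeta\ge0$, put $\xi=\sqrt\ell\,\zeta$, $\eta=\La s$ and $y=\La/(2\ell)\in(\frac12,1)$. From $\tau^2-1+\zeta^2\ge2\zeta\sqrt{\tau^2-1}$ we get $R^2-1\ge y\eta+(1+P)\xi$. Using also $4/\La^2\le2y-1$,
\[
\frac{w_0^2-|X|^2}{\rho^2}\ge\frac{(1+P)^2-2}2\,\xi^2-\big(3P-(1+P)y\big)\xi\eta+\frac{y^2-5y+5}2\,\eta^2 .
\]
The negative of the discriminant is concave in $y$. At $y=0$ it equals $-4P^2+10P-5>0$, and at $y=1$ it equals $-3P^2+6P-2>0$. Thus $|X|<w_0$ in $\Sigma$, a contradiction.
\end{proof}

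\begin{lemma}\label{crude}
We have $n\le\frac52\La$.
\end{lemma}
\begin{proof}
Choose $t_1\in[0,T]$ with $\rho(t_1)\ge1/\La$. Let $d$ be the minimum of $U\cdot e$, either on $[0,t_1]$ with $e=1$, or on $[t_1,T]$ with $e=e^{i\pi/4}$. It suffices to show that $d^{-2}\le\frac52\La$ in both cases.

Otherwise the minimum is not attained at $t_1$, and by symmetry it is a local minimum on $\mathbb R$. There $U'=iwe$, $\rho\le2d^2<1$ and $h\le d^2$. The inequality $U''\cdot e\ge0$ gives
\[
d(\rho-\mu+\delta h)\ge2kw\ge2\nu r+2\sqrt{\ell\delta}\,h .
\]
Hence $h(\delta d-2\sqrt{\ell\delta})\ge d(1-2d^2)>0$, and so $d^{-2}+2\sqrt{\ell\delta}/d\le2+\delta$. It follows that
\[
\tfrac12+\tfrac52\ell<\delta-\sqrt{10\ell\La\delta}\le\delta-10\ell\La .
\]
This contradicts Lemma \ref{cal}, both for $\ell\le1$ and for $\ell>1$.
\end{proof}

The next proposition is the key estimate. If $\mu\ge2k^2$, set $b=\sqrt{\mu/2}$ and $c=\mu$. Otherwise set $b=k$ and
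\[
c=\begin{cases}\frac34\La&\text{if }\La\le\frac32k^2,\\[2pt]
\frac23\La&\text{if }\frac32k^2<\La\le2k^2,\\[2pt]
\max(\frac{16}{25}\La,\mu)&\text{if }2k^2<\La<3k^2 .\end{cases}
\]
In these three cases $c\le4k^4/(4k^2-\mu)$. We also write
\[
Y=(n-\mu)/\om,\qquad Z=Y+2k-3\om,\qquad B=2\om^2+2\mu-n .
\]

\begin{proposition}\label{key}
Along $U$ we have
\begin{equation}\label{line}
n\le c\,(1+\om/b).
\end{equation}
\end{proposition}
\begin{proof}
It suffices to prove this at a minimum of $\rho(\om+b)=J+(k+b)\rho$. The derivative of this function is $\rho^2(gg_\theta-(k+b)n')$, and $n''=2n(\sigma^2+\om Z)$. At the minimum we therefore have
\begin{equation}\label{mp}
(k+b)n'=gg_\theta,\qquad2(k+b)nZ\le g_\theta^2-4g^2=\delta-8g^2 .
\end{equation}
The first integral reads $nB=1+2g^2-2R'^2$. Hence
\begin{equation}\label{four}
2(k+b)nZ+4nB\le\delta+4 .
\end{equation}
If $b=k$, then \eqref{mp} also gives $R'^2\ge g^2(knZ+g^2)/(4k^2n)$. Maximizing over $g^2\ge0$, we obtain
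\begin{equation}\label{five}
4knZ+5nB\le\delta+5+2g^2-10R'^2\le\delta+5+\tfrac58n\big(\tfrac45k-Z\big)_+^2 .
\end{equation}
Suppose that $c(1+\om/b)<n\le\frac52\La$. We show that this contradicts Lemma \ref{cal}. Once $\delta$ is eliminated, the inequalities are homogeneous if $k,b,\om$ have weight one and $n,\mu,\La,c$ have weight two. We may then normalize $b=1$.

\emph{Case 1: $\mu\ge2k^2$.} Here $\ell\le\mu k^2\le1$, so $\delta+4\le4\La^2+5\mu k^2$. After normalization $\mu=2$ and $k\le1$, and \eqref{four} becomes
\begin{equation}\label{c1}
(1+k)Z+2B-\frac{16+26k^2+4k^4}{2n}\le0 .
\end{equation}
The left side is concave in $n$. So it is enough to show that it is positive at $n=2+2\om$ and at $n=\frac52\La$.

At $n=2+2\om\le\frac{15}2$, the function $2n((1+k)Z+2B)-16-30k^2$ is concave in $k$. Its values at $k=0$ and $k=1$ are
\[
4(2-\om-3\om^2+4\om^3)>0,\qquad2+8\om(1-\om)(1-2\om)\ge1 .
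\]
At $n=\frac52\La$ we have $Y+3\om\ge2\sqrt{3(n-2)}\ge6+2k^2$, and the fraction in \eqref{c1} is at most $(8+9k^2)/5$. Minimizing the remaining quadratic in $\om$ bounds the left side of \eqref{c1} below by $0.15+k(3.5-5.05k+2k^2)>0$.

\emph{Case 2: $k=1$ and $\La\le\frac32$.} We have $4n(Z+B)\le\frac{23}4\La^2$, and
\[
Z+B=\La+(n-\La)\frac{1-\om}\om+\frac{(1-\om)^2(1+2\om)}\om .
\]
Let $x=n/\La\ge\frac34(1+\om)$. If $\om\le1$, then
\[
x-1+\tfrac23(1-\om)(1+2\om)\ge\tfrac14(1+\om)\ge\om/(1+\om).
\]
So $Z+B\ge2\La/(1+\om)$ and $4n(Z+B)\ge6\La^2$. If $\om\ge1$, then $x\in[\frac32,\frac52]$ and $1+2\om\ge2\La$. So
\[
4n(Z+B)\ge4x\big(1-\tfrac18(x-1)^2\big)\La^2\ge\tfrac{93}{16}\La^2 .
\]
Both bounds exceed $\frac{23}4\La^2$.

\emph{Case 3: $k=1$ and $\frac32<\La<3$.} By \eqref{five},
\[
\Theta:=Z+\tfrac54B-\tfrac5{32}\big(\tfrac45-Z\big)_+^2\le\frac{C\La^2}{4n}.
\]
Here $C=\frac{23}4$. If $\La>2$ we can take $C=\frac{11}2$, since then $\ell\le1$ before normalization. For fixed $\om$, the function $\Theta-C\La^2/(4n)$ is concave in $(n,\La)$. Since $c$ is piecewise linear in $\La$, it suffices to prove that this function is positive for $n=\frac52\La$, and for $n=c(1+\om)$ at the five pairs $(\La,c)$ in the table below.

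Let $n=\frac52\La$ and $A=n-\mu=\frac32\La+1$. Where $Z\le\frac45$ we have $\om\ge\frac54$, and with $y=3-A/\om^2$,
\[
\partial_\om\Theta\ge5\om-\tfrac5{16}\om(6-y)\big(\tfrac85+y\big)>0 .
\]
So we may assume $Z\ge\frac45$. Then $1/\om\ge\frac85-\frac{16}{25}\om$ gives
\[
\Theta-\tfrac{23}{40}\La\ge\tfrac85A-\tfrac1{10}\big(3+\tfrac{16}{25}A\big)^2-\tfrac12-\tfrac65\La .
\]
The right side is concave in $\La$ and exceeds $0.3$ at $\La=\frac32$ and at $\La=3$.

Now let $n=c(1+\om)$. Then $Z+\frac54B=q(\om):=a_0/\om+a_1-a_2\om+\frac52\om^2$. We must show that $(1+\om)\Theta>M:=C\La^2/(4c)$. Put $f=(1+\om)q$. The data are
\[
\begin{array}{cc|ccc|cccc}
\La&c&a_0&a_1&a_2&M<&f(\frac34)>&q(0.9)>&q'(0.9)\ge\\\hline
3/2&1&1/2&3&17/4&3.24&3.29&1.75&-0.37\\
2&4/3&1/3&25/6&14/3&4.32&4.40&2.36&-0.58\\
2&32/25&7/25&209/50&23/5&4.30&4.39&2.37&-0.45\\
25/9&16/9&0&6&47/9&5.97&&3.32&-0.73\\
3&2&0&13/2&11/2&6.19&&3.57&-1
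\end{array}
\]
with $C=\frac{23}4$ in the first two rows and $C=\frac{11}2$ in the others. In the first three rows, $f''=2a_0\om^{-3}+15\om+5-2a_2\ge7$ by the arithmetic-geometric mean inequality, and $|f'(\frac34)|<0.55$. So $f\ge f(\frac34)-0.022>M$. In the last two rows $(a_2-\frac52)^2<10(a_1-a_2)$, so $f\ge a_1>M$.

In every row $Z$ decreases in $\om$ and $Z(0.9)>\frac45$. Hence $\Theta=q$ for $\om\le0.9$, and this range is settled. For $\om=0.9+t$ with $t\ge0$ we have $|\partial_\om Z|\le3.62$. Also $q_0=q(0.9)<4$ and $q'(0.9)\ge-q_0/3$. Therefore
\[
(1+\om)\Theta\ge(1.9+t)\big(q_0-\tfrac13q_0t+0.4t^2\big)\ge1.9\,q_0=f(0.9)>M .\qedhere
\]
\end{proof}

\subsection{Uniqueness}
For $E\ge0$ define $\om_E(R)\ge0$ by $2n\om_E^2=n^2-2\mu n+1+2E$. Let $\Phi_E(R)=RZ$, evaluated at $\om=\om_E(R)$. By \eqref{Req}, wherever $E=g^2-R'^2\ge0$ on $U$,
\begin{equation}\label{Phi}
\om=\om_E(R),\qquad dR'/d\theta=\Phi_E(R).
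\end{equation}
The function $\om_E$ vanishes only if $\nu=E=0$ and $R=1$. There $\Phi_0$ jumps upwards, from $2k-\sqrt2$ to $2k+\sqrt2$.

\begin{lemma}\label{mono}
If $(R_*^2,\om_E(R_*))$ satisfies \eqref{line}, then $\Phi_E$ is strictly increasing on $(0,R_*]$.
\end{lemma}
\begin{proof}
We have $R\,d\om_E/dR=Y-\om$, and hence
\[
K:=\om\,\frac{d\Phi_E}{dR}=2n-Y^2+\om(2k-Y)=2\mu+2k\om-Y(Y-\om).
\]
If $\mu\ge0$, then $Y^2\le2n=2\mu+2\om Y$. If $\mu<0$, then $B>0$ gives $\om^2>-\mu$ and $0<Y<2\om+\mu/\om$. In both cases $Y\le2\om+2b$. The derivative of $\rho(\om_E+b)$ in $R$ is $R^{-3}(Y-3\om-2b)<0$. So \eqref{line} holds strictly for $R<R_*$. We show that $K>0$ there.

Let $\mu\ge0$. Then $K>0$ if $Y<2k$. If $\mu\ge2k^2$ and $Y\ge2k$, then \eqref{line} gives $Y^2\le2\mu$, and again $K>0$. If $\mu<2k^2$, normalize $k=1$. For $n<2$ we have $Y\le\sqrt{2n}<2$. For $n\ge2$, the bound $c\le4/(4-\mu)$ gives $\om(Y-2)<(n-2)(\mu/2-1)\le0$.

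Let $\mu<0$ and $k=1$, so that $n\le\La(1+\om)$ and $\La<1$. If $\om\ge1$, then $Y\le1+\La$ and $Y(Y-\om)<2\La\le2\mu+2\om$. If $\om\le1$, then
\[
Y(Y-\om)\le(2\om+\mu/\om)(\om+\mu/\om)<2(\om^2+\mu)\le2\mu+2\om .\qedhere
\]
\end{proof}

\begin{proposition}\label{unique}
We have $|R'|\le g$ on $[0,T]$, and $U$ is unique up to translation.
\end{proposition}
\begin{proof}
Use $\theta\in[0,\pi/4]$ as the variable. Recall that $R'=0$ at both ends and that $g_\theta$ is strictly decreasing. Suppose that $R'>g$ on a maximal interval $(\theta_1,\theta_2)$. Then $R(\theta_1)<R(\theta_2)$ and $E=0$ at both ends, so
\[
\Phi_0(R(\theta_1))\ge g_\theta(\theta_1)>g_\theta(\theta_2)\ge\Phi_0(R(\theta_2)).
\]
This contradicts Lemma \ref{mono}. If instead $R'<-g$, then $R(\theta_1)>R(\theta_2)$ and $\Phi_0(R(\theta_1))\le-g_\theta(\theta_1)<-g_\theta(\theta_2)\le\Phi_0(R(\theta_2))$, which is equally impossible.

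Two distinct nonconstant ground states are disjoint, so we may assume $R_1(\theta)<R_2(\theta)$ for all $\theta$. At any zero of $R_2'-R_1'$ they have the same $E\ge0$. By \eqref{Phi} and Lemma \ref{mono}, the function $R_2'-R_1'$ has positive $\theta$-derivative at each of its zeros. But it vanishes at both $0$ and $\pi/4$, a contradiction.
\end{proof}
This proves Theorem \ref{T1} i).

\subsection{The case $\nu=0$}
From its definition, $k_\nu$ is continuous in $\nu\ge0$. Also $k_0(\delta)$ is nondecreasing and $k_0(\delta)/\sqrt\delta$ is nonincreasing, so $k_0$ is continuous in $\delta$. By \eqref{small} we have $\ell\ge\min(\delta/15,2/3)$ for $\nu>0$. Letting $\nu\to0$,
\begin{equation}\label{fifteen}
k_0^2\ge\delta/15\qquad\text{for }\delta\le10 .
\end{equation}
With \eqref{kb}, this gives $k_0(10)^2=2/3$. It also shows that $\delta_*$ is well defined, with
\[
2(1+2/\pi)^{-2}\le\delta_*\le2(1+2/\sqrt{15})^{-2}.
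\]

\begin{proposition}
If $\delta\le\delta_*$ or $\delta=10$, then $U_0$ does not exist.
\end{proposition}
\begin{proof}
Suppose that it exists. Then $R(0)\ne1$, and Proposition \ref{unique} gives $|\Phi_0(R(0))|\le\sqrt\delta$. For $R<1$ we have $\Phi_0(R)=2kR+(R^2-3)/\sqrt2<2k-\sqrt2$. If $R(0)>1$, Lemma \ref{mono} gives $\Phi_0(R(0))>2k+\sqrt2$. Both are impossible when $2k+\sqrt\delta\le\sqrt2$.

If $\delta=10$, the field \eqref{X} with $\tau=1$ and $\ell=2/3$ satisfies
\[
w_0^2-|X|^2=(p-1)^2\big(2h+\tfrac12(p+1)^2-\tfrac23\rho\big).
\]
The last factor is positive in $\overline\Sigma\cap\{\rho\le5/3\}$. So \eqref{virial} forces $p=1$ on the arc. Then $U(0)=1$, which is impossible since $U$ is disjoint from $\mathcal P$.
\end{proof}

\begin{proposition}\label{bounded}
If $\delta>\delta_*$ and $\delta\ne10$, then $T_\nu$ stays bounded as $\nu\to0$. Consequently $U_0$ exists and $U_\nu\to U_0$.
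\end{proposition}
\begin{proof}
The consequence follows from compactness, Lemma \ref{crude} and uniqueness. Suppose that $T_\nu\to\infty$ along a sequence. A subsequence of $U_\nu(T_\nu+\cdot)$ converges to a solution $U:(-\infty,0]\to\overline\Sigma$ with $\nu=0$ and $k=k_0$. It satisfies $|U'|=w$, $p'(0)=0$ and, by Proposition \ref{unique},
\begin{equation}\label{omlow}
\om\ge|\rho-1|/\sqrt{2\rho}.
\end{equation}
As $t\to-\infty$ we have $\om\to0$. Hence $\rho\to1$, $U'\to0$ and $U\to1$.

The linearization at $1$ has the solutions $(-\xi,1)e^{\lambda t}$, where
\begin{equation}\label{lin}
\xi(\lambda^2-2)=2k\lambda,\qquad\delta-\lambda^2=2k\lambda\xi .
\end{equation}
By \eqref{kb} the equilibrium is hyperbolic. Its unstable exponents satisfy
\[
(\lambda_1\pm\lambda_2)^2=(\sqrt2\pm\sqrt\delta)^2-4k^2 .
\]
If they were not real, $u_2$ would change sign. Thus $2k\le|\sqrt2-\sqrt\delta|$, which excludes $\delta_*<\delta\le2$. For $\delta>2$, the orbit leaves the equilibrium tangent to a real eigenvector, and $\xi>0$. Put
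\[
\lambda_0=\sqrt{1+\delta/2},\qquad\bar k=\frac{\delta-2}{4\lambda_0},\qquad\tau=\sqrt{1-\lambda_0^{-2}} .
\]
By \eqref{lin}, $\delta-2=2k\lambda(\xi+1/\xi)$, and $1-\xi$ has the sign of $\lambda-\lambda_0$. With $q=u_2-u_1$, $y=p^2-1$ and $H=2\lambda_0h-y/\lambda_0$, the equations give the identities
\begin{equation}\label{square}
p'^2+q'^2=H^2+\tau^2y^2,\qquad p''=2\tau^2py+2\bar kpH-2kq' .
\end{equation}

\emph{The case $2<\delta<10$.} By \eqref{fifteen} and $(7\delta-6)(\delta-10)<0$, we have $k>\bar k$. Hence $\xi>1$, and $p<1$ near $-\infty$. At a minimum of $p$ we have $0<p<1$, $p'=0$ and $p''\ge0$. Since $\om\ge0$, also $q'\ge0$, so $q'\ge|H|$. Now \eqref{square} gives $p''<0$, a contradiction.

\emph{The case $\delta>10$.} By \eqref{kb} we have $k<\bar k$, so $\lambda_0$ lies strictly between the two exponents. From \eqref{omlow} we get $\lambda\ge\sqrt2\,\xi$, that is $\lambda^4\ge2\delta=\lambda_1^2\lambda_2^2$. Thus $\lambda$ is the larger exponent, $\lambda>\lambda_0>2$, and $\xi<1$. It follows that $y$, $H$ and $D=p'-\tau y$ are positive near $-\infty$.

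Consider the first time at which one of them vanishes. Up to that time $y$ increases and $|q'|\le H$. If $H=0$, then $q'=0$ and $H'=(\lambda_0-2/\lambda_0)pp'>0$. If $H>0$ and $D=0$, then $D'=2\bar kpH-2kq'>0$. Both are impossible at a first zero. Hence $p'(0)>0$, a contradiction.
\end{proof}

Theorem \ref{T1} is proved. We also record that $m_\nu$ is continuous on $[0,\infty)$. For $\nu>0$ this follows from compactness and uniqueness, since $\om\ge\sqrt\nu$ by Proposition \ref{unique}. At $\nu=0$ it follows from Proposition \ref{bounded} if $U_0$ exists, and from Lemma \ref{most} applied to $U_\nu$ if it does not. Since $k_\nu/\sqrt{m_\nu}\ge\sqrt\nu$, the equation $k_\nu/\sqrt{m_\nu}=\gamma$ has a solution for each $\gamma>\gamma_+$.

\section{The full energy $G_{\e,\delta,\kappa}$}
\subsection{First properties of minimizers}\label{first}
Fix $(\nu,m)$ as in Theorem \ref{T2}, choosing any solution $\nu$ in case c). Let $k=\gamma\sqrt m$. Then $k<k_0$ in case a), and $k=k_\nu$ otherwise. Set $\vartheta=0$ in case a) and $\vartheta=1$ in case c), so that always $m=1-\vartheta+\vartheta m_\nu$. After rescaling,
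\[
G_{\e,\delta,\kappa}(u_\e)=-\frac{(1-m)^2+2\nu m}{4m^2\e^2}+\frac{\A(z_\e)}{m^{3/2}\e},
\]
and $z=z_\e$ minimizes $\A$ on $[0,L]$ subject to $\langle|z|^2\rangle=m$ and $z(0)\in\mathbb R$.

Let $\mathcal B$ be the infimum of $\A$ over paths of any duration which start on the real axis, meet $\mathcal P$ if $\vartheta<1$, and meet the curve $U_\nu$ if $\vartheta>0$. It is finite by Lemma \ref{mirror}.

\begin{proposition}\label{energy}
We have $\A(z)\to\mathcal B$. The maps $z$ are bounded in $C^1$ and solve \eqref{EL} with parameters $(k,\nu_\e)$, where $\nu_\e\to\nu$. On any interval whose length tends to infinity, $(z,z')$ is $o(1)$-close to a ground state outside a vanishing fraction of the interval. The fraction of $[0,L]$ spent near $\Gamma_\nu$ tends to $\vartheta$.
\end{proposition}
\begin{proof}
Take a path as in the definition of $\mathcal B$. Insert a stay in $\mathcal P$ of duration $(1-\vartheta)L$, and whole periods of $U_\nu$ of total duration $\vartheta L+O(1)$. This does not change the action. Dilations of time and amplitude by factors $1+O(1/L)$ make the path admissible. The first variations of $\A$ under these dilations vanish on the inserted pieces, so they are $O(1)$. The second variations are $O(L)$. The cost is therefore $O(1/L)$, and $\limsup\A(z)\le\mathcal B$.

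It follows that $\langle|z'|^2+|z|^4\rangle$ is bounded. The minimizer solves \eqref{EL} with a multiplier $\mu_\e=1-\nu_\e$, and with $z_2(0)=z_1'(0)=0$ and $z'(L)=ikz(L)$. Testing with $z$ gives
\begin{equation}\label{mult}
(\mu_\e+k^2)m=\langle|z'-ikz|^2+Q\rangle ,
\end{equation}
so $\mu_\e$ is bounded. Since $\rho'=0$ at both ends, \eqref{polar} gives $\rho\le\mu_\e+k^2$. The equation then bounds $z'$.

By Lemma \ref{mirror}, the action of $z$ on every subinterval is bounded, so Lemma \ref{most} applies. By Theorem \ref{T1}, a limit measure is a convex combination of the uniform measure on $\Gamma_\nu$ and, if $\nu=0$, of pure states. Its weight on $\Gamma_\nu$ is $\vartheta$, by the mass constraint and because $m_\nu<1$ whenever $U_\nu$ exists. Thus $z$ passes within $o(1)$ of the sets required in the definition of $\mathcal B$. Short detours give $\liminf\A(z)\ge\mathcal B$.
\end{proof}

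\subsection{Convergence of minimizers for fixed $\delta$}
\begin{proof}[Proof of Theorem \ref{T2}]
The expansion \eqref{expansion} follows from Proposition \ref{energy}, and the last assertion from Theorem \ref{T1}.

Call $s=s_\e$ a \emph{cutting time} if $z(s)$ is $o(1)$-close to a coordinate axis and $z|_{[s,L]}$ passes within $o(1)$ of the sets required in the definition of $\mathcal B$. After a rotation by a multiple of $\pi/2$, we see that the action on $[s,L]$ is at least $\mathcal B-o(1)$. Hence
\begin{equation}\label{cut}
\A(z|_{[0,s]})\le o(1).
\end{equation}
By Lemma \ref{mirror}, every subarc of $z|_{[0,s]}$ with ends on $\M$ then has action $o(1)$.

We claim that if $(z,z')$ is $o(1)$-close to $\Gamma_\nu$ at some time $t_0\in[0,s]$, then it is so on all of $[0,s]$. Otherwise, for a small fixed $\eta>0$, let $t_1\in[0,s]$ be the time nearest to $t_0$ at which the distance equals $\eta$. Continuous dependence gives $|t_1-t_0|\to\infty$. A limit of $z(t_1+\cdot)$ stays within $\eta$ of $\Gamma_\nu$ on a half line. So it crosses $\M$ transversally twice, with zero action in between. By Lemma \ref{mirror} and uniqueness it is a translate of $U_\nu$. This contradicts the choice of $t_1$ and proves the claim.

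In case c), Proposition \ref{energy} provides a cutting time $s\ge t_\e$ at which $(z,z')$ is $o(1)$-close to $\Gamma_\nu$. The claim gives the uniform convergence. Since $z(0)\ge0$, we get $z\to U_\nu$. In particular $u_\e(\e t)\to m^{-1/2}U_\nu(t/\sqrt m)$. The mean of $Q$ on this limit is $m^{-2}$. So the limit determines $m$, and then $\nu$ through \eqref{EL}. This proves that $\nu$ is unique.

In case a), denote by $\A_0$ the action with parameter $k_0$. Then
\[
\A=\frac k{k_0}\A_0+\Big(1-\frac k{k_0}\Big)\int\tfrac12|z'|^2+W_0(z),
\]
so all ground states are constant. Choose a cutting time $s\ge t_\e$ with $z(s)$ close to $\mathcal P$. By \eqref{cut} and Lemma \ref{mirror} for $\A_0$, we have $\int_0^s|z'|^2+W_0(z)\to0$. Since $z(0)\ge0$, this gives $z\to1$ uniformly on $[0,s]$.

In case b), Proposition \ref{energy} suffices if $\vartheta\in\{0,1\}$. Otherwise choose $\eta_\e\to0$ such that $(z,z')$ is within $\eta_\e$ of a ground state outside a set of measure $o(L)$. Let $s_1$ be the last time at which it is this close to a pure state, and $s_2$ the last time at which it is this close to $\Gamma_0$.

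If $s_2<s_1$, there is a cutting time at most one period before $s_2$. By the claim, $(z,z')$ is close to $\Gamma_0$ on $[0,s_2]$. After $s_2$ it is close to a pure state outside a set of measure $o(L)$. If $s_1<s_2$, then $s_1$ is a cutting time. By the claim, $(z,z')$ is never within $\eta_\e$ of $\Gamma_0$ on $[0,s_1]$, so the two phases occur in the opposite order. In both cases their lengths are given by Proposition \ref{energy}.
\end{proof}

\subsection{Convergence of minimizers for $\e^2\ll\delta\ll1$}
\begin{proof}[Proof of Theorem \ref{T3}]
Let $z(t)=u_\e(\e t)$ and $k=\tilde\kappa\sqrt\delta$. Comparison with $u=1$ gives
\[
\langle|z'-ikz|^2+(1-\rho)^2+\delta h^2\rangle=O(\delta).
\]
As in \eqref{mult}, we get $\mu_\e=1+O(\delta)$ and $\rho\le1+O(\delta)$. Averaging the first integral, we obtain at every point
\begin{equation}\label{fi}
|z'|^2-\tfrac12(\rho-\mu_\e)^2-\delta h^2=\text{const}=O(\delta).
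\end{equation}

We first show that $\rho\to1$ uniformly. If $z$ is modified on a bounded interval, its mass is restored by a factor $1+O(\e)$. As in Proposition \ref{energy}, this factor changes the action with multiplier $\mu_\e$ by $O(\e)$. So every limit $z_\infty$ of translates of $z$ minimizes $\int\frac12|z'|^2+\frac14(1-|z|^2)^2$ under admissible compactly supported changes, on a line or a half line. Comparison with paths which turn slowly along the unit circle shows that $z_\infty$ has finite energy. Hence $|z_\infty|\to1$ at infinity, and the same comparison now shows that its energy is zero. Thus $|z_\infty|=1$.

At a minimum of $\rho$, \eqref{polar} and \eqref{fi} give $\mu_\e-\rho\le C\delta+C(\mu_\e-\rho)^2$. Therefore $\rho=1+O(\delta)$ uniformly. It follows that $\om=O(\sqrt\delta)$ and $r''=O(\delta)$, and so $r'=O(\delta)$. The function $\psi(y)=\varphi_\e(\beta y)$ thus satisfies, for a constant $c_\e$,
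\begin{equation}\label{pend}
\psi''=\sin\psi\cos\psi+O(\sqrt\delta),\qquad\psi'^2=\sin^2\psi+c_\e+O(\delta),\qquad\psi'(1/\beta)=2\tilde\kappa .
\end{equation}
Young's inequality applied to $(v^2-1)\psi'$ gives
\begin{equation}\label{low}
\beta G_{\e,\delta,\kappa}(u_\e)\ge\frac{1-C\delta}8\int_0^{1/\beta}(\psi'^2+\sin^2\psi)-\frac{\tilde\kappa}2\psi(1/\beta).
\end{equation}
For upper bounds we use \cite[Theorems 1.1 and 1.2]{AR}. They state that the minimum of $\beta G_{\e,\delta,\kappa}$ with $v=1$ is $\frac14(1-\cos a)-\frac12\tilde\kappa a+o(1)$ in case i), and $-\alpha_0^2/(8\beta)+O(1)$ in case ii).

In case i), the function $x\mapsto\frac14\big|\int_0^x|\sin s|\,ds\big|-\frac12\tilde\kappa x$ grows linearly and has the unique minimizer $a$. So \eqref{low} and $\psi'^2+\sin^2\psi\ge2|\psi'\sin\psi|$ give the limit of the energy, and $\psi(1/\beta)\to a$. The convergence of the profile follows from \eqref{pend} by continuous dependence.

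In case ii), by the definition of $\alpha_0$, the right side of \eqref{low} equals
\[
-\frac{\alpha_0^2}{8\beta}+\frac18\int_0^{1/\beta}\Big(\psi'-\sqrt{\alpha_0^2+\sin^2\psi}\Big)^2+O\Big(1+\frac\delta\beta\Big).
\]
This gives the limit of the energy, and shows that the integrand has mean $o(1)$. By \eqref{pend}, $c_\e\to\alpha_0^2$. So $\psi'$ does not vanish, and it is positive. Hence $\psi'=(\alpha_0^2+\sin^2\psi)^{1/2}+o(1)$ uniformly on $[0,1/\beta]$. Since $\psi(0)=0$, the proof is complete.
\end{proof}

\begin{thebibliography}{9}
\bibitem{AR} A. Aftalion and R. Rodiac, One dimensional phase transition problem modelling striped spin orbit coupled Bose-Einstein condensates, arXiv:1710.03644.
\bibitem{CMP} G. Contreras, L. Macarini and G. P. Paternain, Periodic orbits for exact magnetic flows on surfaces, \emph{Int. Math. Res. Not.} (2004).
\bibitem{Go} V. A. Golovko, An exact solution to the equations of the phenomenological theory of the incommensurate phase, \emph{Sov. Phys. JETP} 60 (1984), 624.
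\bibitem{JW} A. E. Jacobs and M. B. Walker, Phenomenological theory of charge-density-wave states in trigonal-prismatic, transition-metal dichalcogenides, \emph{Phys. Rev. B} 21 (1980).
\bibitem{Mal} B. A. Malomed, Past and present trends in the development of the pattern-formation theory: domain walls and quasicrystals, arXiv:2110.14935.
\bibitem{MS} G. I. Martone and S. Stringari, Supersolid phase of a spin-orbit-coupled Bose-Einstein condensate: a perturbation approach, arXiv:2107.06425.
\bibitem{Mat} J. N. Mather, Action minimizing invariant measures for positive definite Lagrangian systems, \emph{Math. Z.} 207 (1991), 169--207.
\bibitem{Mo} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.
\end{thebibliography}
\end{document}
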